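# Reconstructing a generic dark matter halo from the spectrum of transonic accretion onto a galactic black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark matter halo changes the luminosity of hot gas falling onto a supermassive black hole, and numerical results for a few profiles have suggested using this to probe the density spike. We treat the problem analytically for relativistic, inviscid, transonic flow in a halo of arbitrary profile. We prove that two models whose dark matter distributions differ anywhere within the disk, in units of the black hole mass, have differently shaped bremsstrahlung spectra at all but finitely many inclinations. This holds even if their black hole masses, accretion rates and flow parameters also differ. For analytic profiles, under a nondegeneracy condition, a single unresolved face-on spectrum determines the density throughout the disk. The density follows from a first-order differential equation that is regular at the sonic point. We also show that a halo with little mass inside the disk only rescales the parameters of a vacuum flow, up to an error linear in that mass. An enhanced luminosity is therefore not in itself evidence of a spike.

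## I. INTRODUCTION

Most massive galaxies contain a supermassive black hole (BH) [1] and lie within a halo of dark matter (DM). A slowly growing BH draws the nearby DM into a spike [2], which for a nonrotating hole ends at $r=4M_{\rm BH}$ [3]. The shape of the spike carries information about the DM and about the history of the nucleus, but it is too small to resolve in most galaxies.

Accreting gas crosses this region and radiates. At low accretion rates the flow is hot and optically thin [4], and it passes through a sonic point before reaching the horizon [5]. The DM acts on the gas only through the metric, which for a collisionless halo is given by the Einstein cluster construction [6,7].

Chowdhury, Sen, Chakrabarti and Das [8] solved for such flows numerically with Hernquist, Navarro–Frenk–White (NFW), Einasto and relativistic spike profiles. They found a profile-dependent enhancement of the luminosity and proposed it as a probe of the spike, while cautioning that the bolometric value may not identify the profile. Related calculations treat transonic flow in a galactic halo [9], transonic flow in parametrized metrics [10], and thin disks [11]. All of them go from a chosen metric to a spectrum.

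On the geometric side, a halo is known to act on the light ring and the ringdown mainly through a redshift [6], which is an exact rescaling of time inside the inner edge of the halo [12,13]. Metric functions have also been reconstructed numerically from resolved images [14]. To our knowledge, it has not been established whether an unresolved spectrum determines the halo.

We address this inverse problem within the accretion and emission model of Ref. [8], without choosing a profile. Our main results (Results 2–4) are uniqueness theorems for the DM density. They rest on the fact that the radius and apparent temperature of a ring of adiabatic gas fix both its emission and the local metric. Result 1 separates this information from the overall luminosity enhancement, and accounts for several numerical findings of Ref. [8].

Sections II and III set out the geometry and the flow equations. Section IV constructs the global solution, and Sec. V finds its dependence on the halo. Section VI treats the luminosity and Sec. VII the inverse problem. Section VIII discusses the results and their limits. Four appendices contain the longer derivations.

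We use units $G=c=M_{\rm BH}=1$. When two systems are compared, each is measured in units of its own BH mass.

## II. BACKGROUND GEOMETRY AND DENSITY PROFILES

### A. Background geometry

The metric of a BH inside an Einstein cluster is [6,7]

$$ds^2=-f\,dt^2+\frac{dr^2}{1-2m/r}+r^2d\Omega^2,\qquad m'=4\pi r^2\rho_{\rm DM},\qquad \frac{f'}{f}=\frac{2m}{r(r-2m)},\tag{1}$$

with $f\to1$ at infinity. Conversely, $f$ determines the mass function, and hence the density, through

$$m=\frac{r^2f'}{2(f+rf')}.\tag{2}$$

### B. Density profiles

We allow any bounded, piecewise continuous $\rho_{\rm DM}\ge0$ of finite total mass such that

$$m=1\quad(r\le4),\qquad m<r/4\quad(r>4).\tag{3}$$

The second condition only says that the DM particles orbit at less than $1/\sqrt2$ of the speed of light. The gas occupies $2<r\le R$, with $R>4$. We call a halo *analytic* if $\rho_{\rm DM}$ is real analytic on $4<r<R$, as all the profiles of Ref. [8] are.

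Integrating Eq. (1) gives

$$f=\kappa^2e^{\psi(r)}\left(1-\frac2r\right),\qquad \psi(r)=\int_2^r\frac{2(m-1)\,d\bar r}{(\bar r-2m)(\bar r-2)},\qquad \kappa=e^{-\psi(\infty)/2}.\tag{4}$$

The constant $\kappa\le1$ is the redshift factor of Refs. [12,13]. Let $\epsilon=m(R)-1$ be the DM mass inside the disk radius. Then $\psi=0$ for $r\le4$, and Eq. (3) gives

$$0\le\psi\le2\epsilon,\qquad 0\le\psi'\le\epsilon\qquad(r\le R).\tag{5}$$

## III. ASSUMPTIONS AND MODEL EQUATIONS

The flow is steady, inviscid, adiabatic and equatorial. It has specific energy $\mathcal E>1$ and specific angular momentum $0<\lambda\le4$.

Let $\Theta=k_BT/m_ec^2$, $\chi=m_i/m_e$ and $\tau=1+\chi$. The equation of state of Ref. [15], used in Ref. [8], has $p/\rho=2\Theta/\tau$. Its specific enthalpy $h$ and polytropic index $N$ can be written as

$$\tau h=8\Theta+t_1+\chi t_2,\qquad N=3-\tfrac34(t_1^2+t_2^2),\qquad t_1=\frac{2}{3\Theta+2},\quad t_2=\frac{2\chi}{3\Theta+2\chi}.\tag{6}$$

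Along an adiabat, $\rho=\mathcal K\,n(\Theta)$ with $d\ln n/d\ln\Theta=N$. We normalize $n\simeq\Theta^{3/2}$ as $\Theta\to0$, and define

$$\eta=\frac{d\ln h}{d\ln\Theta},\qquad c_e^2=\frac{2\eta}{2N+1},\qquad \sigma=\frac{n^2\Theta}{h^2}.$$

Here $c_e^2=2C_s^2/(\Gamma+1)$, where $C_s$ is the sound speed and $\Gamma$ the adiabatic index. Appendix A shows that $0<\eta<1$, that $c_e$ increases with $\Theta$, and that $\sigma$ increases from $0$ to $\infty$.

Let $v$ be the radial speed in the corotating frame, $\gamma_v$ its Lorentz factor, and $q=1-\lambda^2f/r^2$. The energy, the accretion rate and the half-thickness of the disk are [8]

$$\mathcal E=h\gamma_v\sqrt{f/q},\qquad \dot M=4\pi r\rho v\gamma_vH\sqrt f,\qquad H^2=\frac p\rho\,r^3q.\tag{7}$$

We work directly with these conservation laws. Their differential form is the wind equation of Ref. [10]; the version printed in Ref. [8] omits $f$ in the derivative of $q$.

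Eliminating $v$ leaves a single equation for the temperature,

$$F(\Theta,r,f)\equiv r^5\,\sigma\,q\,(\mathcal E^2q-h^2f)=\mu.\tag{8}$$

Here $\mu=\tau\dot{\mathcal M}^2/2$, and $\dot{\mathcal M}=\dot M/4\pi\mathcal K$ is the entropy accretion rate.

## IV. CRITICAL POINT AND GLOBAL ACCRETION SOLUTION

Since $f\le1-2/r$ and $\lambda\le4$,

$$\frac qf\ge1+\frac{2(r-4)^2}{r^2(r-2)}\ge1.$$

At each $r>2$ there is therefore a range of temperatures in which $v^2=1-h^2f/(\mathcal E^2q)$ is positive. On this range,

$$\frac{\partial\ln F}{\partial\ln\Theta}=(2N+1)\left(1-\frac{c_e^2}{v^2}\right).\tag{9}$$

As $\Theta$ grows, $c_e$ rises from zero and $v$ falls to zero. Thus $F$ has a single nondegenerate maximum $G(r)$, at some $\Theta=\Theta_*$, and vanishes at both ends of the range. For $\mu<G$, Eq. (8) has a cool supersonic root and a hot subsonic root. Because $\sigma$ is unbounded, $G\to\infty$ at the horizon.

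A continuous flow needs $\mu\le G$ everywhere, and can change roots only where $\mu=G$. A flow that is subsonic at $R$ and supersonic at the horizon must therefore have

$$\mu=\min_{2<r\le R}G(r).\tag{10}$$

This is Bondi's argument [16] applied to the present geometry.

Throughout, we assume that the minimum is attained at one radius $r_c<R$, that $f$ is $C^2$ near it, and that $G''(r_c)>0$. This selects a saddle-type critical point, and excludes the boundary case in which inner and outer critical points have equal entropy accretion rates. The flow is then unique: it follows the cool root for $r<r_c$ and the hot root for $r>r_c$.

To see that it is smooth at $r_c$, define

$$\zeta={\rm sgn}(\Theta-\Theta_*)\sqrt{\ln(G/F)}.$$

The maximum of $F$ is nondegenerate, so $\Theta$ is an analytic function of $(\zeta,r,f)$. Along the flow,

$$\zeta={\rm sgn}(r-r_c)\sqrt{\ln G(r)-\ln G(r_c)}.\tag{11}$$

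Hence $\Theta(r)$ is $C^1$, and is analytic wherever $f$ is, including at $r_c$. By the implicit function theorem the cool root is also analytic at the horizon, where

$$32\,\mathcal E^2\sigma(\Theta_h)=\mu.\tag{12}$$

## V. SOLUTION PROPERTIES

Adding DM lowers $f$, and $F$ is a decreasing function of $f$. Equations (10) and (12) then show that, at fixed $\mathcal E$, $\lambda$ and $R$, every halo raises the entropy accretion rate and the horizon temperature above their vacuum values.

To find the size of the change, introduce the scaled quantities

$$\tilde f=f/\kappa^2,\qquad \tilde{\mathcal E}=\mathcal E/\kappa,\qquad \tilde\lambda=\kappa\lambda,\qquad \tilde\mu=\mu/\kappa^2.\tag{13}$$

They satisfy Eq. (8) with the same $\Theta$, $v$ and $q$, and $\tilde f=e^\psi(1-2/r)$. We compare the scaled flow with the Schwarzschild flow, labelled $S$, that has the same $(\tilde{\mathcal E},\tilde\lambda,R)$. Below, $C$ denotes constants that depend only on these three numbers.

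Let $\delta=\ln(\tilde G/G_S)$. It vanishes for $r\le4$, and Eq. (5) gives $|\delta|+|\delta'|\le C\epsilon$ for small $\epsilon$. By Eq. (10), $|\ln(\tilde\mu/\mu_S)|\le C\epsilon$, and $r_c$ lies in a fixed small interval $J$ around the vacuum critical point. Outside $J$, both flows follow the same simple root of Eq. (8), so their temperatures differ by at most $C\epsilon$.

Inside $J$, use $t=\zeta_S(r)$ as the coordinate. Then

$$\ln\tilde G=\ln\mu_S+t^2+\delta(t),\qquad |d\delta/dt|\le\beta\equiv C\epsilon.$$

The minimum is at a point $t_c$ with $|t_c|\le\beta/2$. Equation (11) gives

$$\left|\zeta^2-(t-t_c)^2\right|=\left|2t_c(t-t_c)+\delta(t)-\delta(t_c)\right|\le2\beta|t-t_c|.$$

Since $\zeta$ and $t-t_c$ have the same sign, $|\zeta-(t-t_c)|\le2\beta$, and so $|\zeta-\zeta_S|\le5\beta/2$. We conclude that, on the whole disk,

$$\left|\ln(\Theta/\Theta_S)\right|\le C\epsilon.\tag{14}$$

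## VI. RADIATIVE EMISSION PROPERTIES

We adopt the bremsstrahlung model of Ref. [8]. The electron temperature is $T_e=T/10$, and the emissivity is proportional to $\rho^2\Theta^{-1/2}(1+a\Theta)e^{-\nu_e/\Theta}$ with $a\simeq0.26$. Frequencies are in units of $m_ec^2/(10h_{\rm P})$, where $h_{\rm P}$ is Planck's constant.

Light bending is neglected. At inclination $\theta_0$ the emitted and observed frequencies are related by

$$\nu_e=\nu\,u^t(1+s\,\omega\sin\phi),\qquad u^t=\frac{\mathcal E}{hf},\qquad s=\sin\theta_0,\qquad \omega=\frac{\lambda f}{r}.$$

The rotation speed obeys $\omega\le1/2$. Integrating the emissivity with the measure $Hr\,dr\,d\phi$ gives

$$L_\nu=\int_2^R\!dr\,w\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-\nu x},\qquad x=\frac{1+s\,\omega\sin\phi}{y},\tag{15}$$

where

$$y=\frac{h\Theta f}{\mathcal E},\qquad w=\mathcal A\,n^2(1+a\Theta)\,r^{5/2}q^{1/2},\qquad \mathcal A\propto\frac{\dot M^2}{\mu M_{\rm BH}}.\tag{16}$$

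We call $y$ the *apparent temperature* of a ring and $w\,dr$ its *weight*. The bolometric luminosity is $L=\int L_\nu\,d\nu$.

At equal $\dot M$ and $M_{\rm BH}$, the estimates of Sec. V show that $\kappa^2w$, $y/\kappa$ and $\omega/\kappa$ lie within a factor $e^{\pm C\epsilon}$ of their Schwarzschild values. Substituting in Eq. (15) proves the following.

**Result 1.** *Let $L^S(\nu)$ be the vacuum spectrum with parameters $(\mathcal E/\kappa,\ \kappa\lambda,\ \kappa s)$ and the same $M_{\rm BH}$, $\dot M$ and $R$, and let $L^S$ be its integral. For every halo with $\epsilon\le\epsilon_0$,*

$$e^{-C\epsilon}L^S\!\left(e^{C\epsilon}\frac\nu\kappa\right)\le\kappa^2L_\nu\le e^{C\epsilon}L^S\!\left(e^{-C\epsilon}\frac\nu\kappa\right),\qquad \left|\ln\frac{\kappa L}{L^S}\right|\le2C\epsilon.\tag{17}$$

*The positive constants $C$ and $\epsilon_0$ depend only on the vacuum flow.*

A small redshift can matter greatly, because the gas responds to $\mathcal E/\kappa-1$. For $\mathcal E=1.001$, a one percent redshift increases this quantity about elevenfold.

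Consider a halo of scale radius $a_0\gg1$ and small compactness $\Psi=M_{\rm halo}/a_0$. To leading order, Eq. (4) gives $-\ln\kappa=\int dm/r=k\Psi$, with the coefficients $k$ listed below. As a check, the minimum Keplerian angular momentum should be $\lambda_K\simeq3\sqrt6/(2\kappa)$. We compare this with the values given in Ref. [8] for $\Psi=10^{-4}$.

| Profile | $k$ | Predicted $\lambda_K$ | Ref. [8] |
|---|---|---|---|
| Einasto | $(53/3)^6\,11!/17!=3.412$ | 3.67549 | 3.67549 |
| NFW, cut at $a_0$ | $1/(2\ln2-1)=2.589$ | 3.67519 | 3.67519 |
| Hernquist | 1 | 3.67460 | 3.67460 |
| NFW, cut at $5a_0$ | $5/(6\ln6-5)=0.869$ | 3.67455 | 3.6756 |

The last published entry has one digit fewer than the others and appears to be a misprint.

To the extent that $\epsilon$ is negligible, $L$ at fixed flow parameters is a single function of $k\Psi$. This remains true if the disk is cut where $H=r$, since $H/r$ is invariant under Eq. (13). It accounts for three findings of Ref. [8]:

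- The four profiles reach nearly the same maximum luminosity.
- They reach it in the order of the table as $\Psi$ grows.
- The luminosity saturates with $M_{\rm halo}$ at fixed $\Psi$.

For the case $M_{\rm halo}=10^{10}$, $a_0=10^{12}$, $R\le10^3$ shown there, all four profiles have $\epsilon<3\times10^{-8}$. Up to corrections of order $C\epsilon$, halos with the same $\kappa$ and no DM inside $R$ would give the same spectra. Information about the spike must come from the remaining dependence on $m(r)$, which we now analyze without assuming that $\epsilon$ is small.

## VII. RECONSTRUCTION OF THE HALO

A *configuration* is a halo together with values of $M_{\rm BH}$, $\dot M$, $\mathcal E$, $\lambda$ and $R$. Two spectra have the same *shape* if

$$L^{(2)}_\nu=A\,L^{(1)}_{B\nu}\tag{18}$$

for some $A,B>0$. The shape can be measured without knowing the distance or the cosmological redshift.

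Equation (15) is a Laplace transform, as is familiar for thermal bremsstrahlung [17]. It is analytic for $\nu>0$, so its values in any frequency band determine the weight $\mathcal N(X)$ of the gas with $x>X$.

The apparent temperature vanishes only at the horizon, where $\omega$ also vanishes. Therefore

$$\mathcal N(0)=\int_2^Rw\,dr,\qquad \lim_{X\to\infty}X\mathcal N(X)=\frac{w(2)}{y'(2)},\qquad y'(2)=\frac{\kappa^2h(\Theta_h)\Theta_h}{2\mathcal E}.\tag{19}$$

### A. Flow constants

For $s=0$ and small $Y$, the quantity $\mathcal N(1/Y)$ is the weight between the horizon and the nearby ring with $y=Y$. This region contains no DM. Up to a rescaling of its two axes, the function therefore depends only on $(\tilde{\mathcal E},\tilde\lambda,\tilde\mu)$.

Appendix B proves that this dependence is one-to-one. If Eq. (18) holds at $s=0$, then

$$(\tilde{\mathcal E},\tilde\lambda,\tilde\mu)_1=(\tilde{\mathcal E},\tilde\lambda,\tilde\mu)_2,\qquad A=\mathcal A_2/\mathcal A_1,\qquad B=\kappa_1/\kappa_2.\tag{20}$$

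A flow changes roots exactly where $G=\mu$. The two scaled flows therefore coincide on $2\le r\le4$.

### B. Reconstruction equation

Suppose that the flow constants are known, and that a ring has radius $r$ and apparent temperature $y$. Substituting $f=\mathcal Ey/(h\Theta)$ in Eq. (8) gives

$$\mathcal E\,r^5\,\sigma\,q\left(\mathcal Eq-\frac{yh}{\Theta}\right)=\mu,\qquad q=1-\frac{\lambda^2\mathcal Ey}{r^2h\Theta}.\tag{21}$$

The halo no longer appears in this equation. The factors $\sigma$ and $q$ have positive derivatives in $\Theta$. So does the bracket, because $\eta<1$. There is thus only one root with a positive bracket, and it is simple, even at the sonic point.

It follows that $\Theta$, $f$ and $w=\mathsf w(r,y)>0$ are known analytic functions of $(r,y)$. The same holds in the scaled variables, with $y/\kappa$ and $w/\mathcal A$ in place of $y$ and $w$.

Now label the rings by their cumulative weight $W=\int_4^rw\,dr$. If $y(W)$ is known, then

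$$\boxed{\ \frac{dr}{dW}=\frac{1}{\mathsf w\big(r,y(W)\big)},\qquad r(0)=4.\ }\tag{22}$$

The right-hand side is continuous in $W$ and locally Lipschitz in $r$, so the solution is unique. It gives $y(r)$, then $f(r)$ through Eq. (21), and then $m(r)$ through Eq. (2).

A face-on spectrum gives the amount of weight at each apparent temperature. To obtain $y(W)$, it remains only to put that weight in radial order.

### C. Arbitrary profiles

The Doppler effect supplies the order. Suppose that two configurations satisfy Eq. (18) for infinitely many values of $s\in[0,1]$. The quantities in Eq. (19) are independent of $s$, and they fix $A$ and $AB$. Hence $A$ and $B$ are independent of $s$.

Since $\omega\le1/2$, Eq. (15) is analytic in the strip $|{\rm Re}\,s|<2$. By the identity theorem, Eq. (18) holds throughout the strip. In particular it holds at $s=0$, so Eq. (20) applies.

For $s=it/\nu$ with $t$ real, Eq. (15) becomes

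$$\int_2^Rw\,e^{-\nu/y}J_0(t\,\omega/y)\,dr.$$

This is a Laplace transform in $1/y$ and a Hankel transform in $\omega/y$. Both transforms are injective on finite measures. The two configurations therefore have the same joint distribution of $(y/\kappa,\omega)$ with respect to $w\,dr/\mathcal A$.

By Eq. (1),

$$\frac{d\ln\omega}{d\ln r}=\frac{4m-r}{r-2m}.\tag{23}$$

With Eq. (3), this shows that $\omega$ rises to its maximum $\kappa\tilde\lambda/8$ at $r=4$ and decreases strictly beyond it. The maxima of the two distributions agree, so $\kappa_1=\kappa_2$.

Now subtract the common contribution of $r<4$. What remains is supported on a curve along which $\omega$ is strictly monotonic. The curve gives $y(\omega)$, and the weight at speeds above $\omega$ gives $W(\omega)$. Both configurations therefore have the same scaled function $y(W)$ on the same interval. Equation (22) gives the same $m(r)$, and its endpoint gives the same $R$.

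**Result 2.** *For any two configurations, exactly one of the following holds.*

1. *They have the same $\mathcal E$, $\lambda$, $\kappa$ and $R$, and the same $m(r)$ for all $r\le R$. Their spectra then have the same shape at every inclination.*
2. *Their spectra have different shapes at all but finitely many inclinations.*

No form of the profile is assumed. In particular, no adjustment of the flow parameters can hide a change in the spike, except at finitely many viewing angles.

### D. A prescribed inclination

The exceptional angles in Result 2 depend on the pair being compared. We now give two results at a fixed angle.

Take $s=0$ first, and let $y_0=y(4)$. We call a configuration *regular* if $y(R)\ne y_0$, and $y'\ne0$ at every radius in $[4,R]$ where $y=y_0$. This excludes only a coincidence at one temperature. The function $y(r)$ need not be monotonic.

Consider two regular configurations with analytic halos and the same face-on shape, and work in scaled variables. By Sec. VII A they coincide for $r\le4$, so they share $y_0$ and $y'(4)$. Subtract the contribution of $r<4$. Near $y_0$, the remaining weight per unit $y$ is a sum of two terms:

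- The rings just outside $r=4$ contribute on one side of $y_0$ only, the side selected by the sign of $y'(4)$.
- The finitely many other radii with $y=y_0$ contribute a sum of terms $w/|y'|$, which is analytic in $y$ across $y_0$.

On the opposite side of $y_0$ only the second term is present. It is therefore the same for both configurations on that side, and by analyticity on both sides. The first terms must then agree as well.

This gives the same $y(W)$ for small $W$. By Eq. (22), the mass functions agree just outside $r=4$, and by analyticity they agree up to the smaller of the two outer radii. The scaled flows coincide there. Their total weights are equal and $w>0$, so the outer radii are equal too. The converse follows from Eq. (13).

**Result 3.** *Two regular configurations with analytic halos have face-on spectra of the same shape if and only if they have the same $\mathcal E/\kappa$, $\kappa\lambda$ and $R$, and the same $\rho_{\rm DM}(r)$ throughout the disk.*

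By Eqs. (16) and (20), the absolute frequency scale then gives $\kappa$, and the absolute luminosity gives $\dot M^2/M_{\rm BH}$.

Analyticity cannot simply be dropped. Appendix C shows that whenever $y$ peaks inside a smooth halo of positive density, there are distinct nearby halos with identical face-on spectra.

At other inclinations, let $\xi=(1+s\omega)/y$ be the inverse apparent temperature on the receding side of a ring. We say that the disk is *cold beyond* $r_*$, where $4\le r_*<R$, if

$$\xi'>0\ \text{ on }[r_*,R],\qquad \xi\le\xi(r_*)\ \text{ on }[4,r_*].\tag{24}$$

Such an $r_*$ exists whenever $\xi'(R)>0$ and the outer edge appears colder than every other ring with $r\ge4$. Appendix D removes the rings successively from the outside and proves the following.

**Result 4.** *Fix any inclination, and fix $M_{\rm BH}$, $\dot M$, $\mathcal K$, $\mathcal E$, $\lambda$ and $R$. Among halos whose disks are cold beyond $r_*$, the spectrum determines $\kappa$ and $m(r)$ on $[r_*,R]$. For analytic halos it determines $\rho_{\rm DM}$ throughout the disk.*

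This includes the inclination $\pi/4$ used in Ref. [8]. Even without analyticity, it fixes the total spike mass $m(r_*)-1$ inside $r_*$.

## VIII. SUMMARY AND DISCUSSION

We have studied transonic accretion in a DM halo of arbitrary profile. The halo enters through a redshift $\kappa$ and through the mass distribution inside the disk. The redshift only rescales the flow constants, and it is the whole effect, up to $O(\epsilon)$, when the enclosed DM mass is small.

The enclosed mass distribution is recorded in the shape of the spectrum. Any two distinct distributions are distinguishable at all but finitely many inclinations. For regular analytic models, one face-on spectrum determines the full density profile together with the scaled flow parameters. The proposal of Ref. [8] thus becomes a uniqueness theorem once the bolometric luminosity is replaced by the spectral shape.

These theorems concern exact data. Laplace inversion is badly conditioned [17], as is the analytic continuation used in Sec. VII and Appendix B, and we make no claim about the precision attainable with noisy spectra. Result 1 shows that the signal is at most of order $\epsilon$, so the best prospects are spikes with appreciable mass inside the disk.

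Uniqueness at a prescribed nonzero inclination, with all flow constants unknown, remains open. We have done no numerical integration, and have not checked the conditions of Results 3 and 4 on the individual solutions of Ref. [8].

Finally, we inherit the idealizations of that model. It omits spin, viscosity, magnetic fields, cooling, light bending and photon capture, and it fixes $T_e/T$. The reconstruction needs a known relation between density and temperature along the flow, so dissipation is the most important effect to examine next.

## APPENDIX A: EQUATION OF STATE

In Eq. (6), $0<t_1\le t_2<1$ and $\Theta\,dt_j/d\Theta=-t_j(1-t_j)$. Hence $3/2<N<3$, $\eta=2\Theta(N+1)/(\tau h)>0$, and

$$\tau h(1-\eta)=t_1(2-t_1)+\chi t_2(2-t_2)>0.$$

It follows that $\eta<1$ and $d\ln\sigma/d\ln\Theta=2N+1-2\eta>2$.

Next, using $\Theta=2\chi(1-t_2)/(3t_2)$,

$$\tau h\le2(4\Theta+\chi t_2)=\frac{2\chi(8-8t_2+3t_2^2)}{3t_2}\le\frac{8\chi(2-t_2)}{3t_2}.$$

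Thus $1-\eta\ge3t_2^2/8$. Also $\Theta\,dN/d\Theta=\frac32\sum_jt_j^2(1-t_j)\le3t_2^2$, and $(N+1)(2N+1)>10$. Therefore

$$\frac{d\ln c_e^2}{d\ln\Theta}=1-\eta-\frac{\Theta\,dN/d\Theta}{(N+1)(2N+1)}\ge\left(\frac38-\frac3{10}\right)t_2^2>0.$$

Both $h$ and $n^2/\Theta^3$ are analytic at $\Theta=0$, with

$$h=1+h_1\Theta+\dots,\qquad \frac{n^2}{\Theta^3}=1+n_1\Theta+\dots,\qquad h_1=\frac5\tau,\quad n_1=\frac92\left(1+\frac1\chi\right).$$

## APPENDIX B: DETERMINATION OF THE FLOW CONSTANTS

We use scaled variables and drop the tildes, so that $f=1-2/r$ near the horizon. Let $P=\int_2^rw\,dr$. The face-on shape gives the analytic function $y(P)$ for small $P>0$, up to a rescaling of each axis. We continue this function to $P<0$. This is a mathematical device and involves no emission from inside the horizon.

For $0<r\le2$ we have $f\le0$ and $q\ge1$. Then

$$F=r^5q\left(\mathcal E^2q\,\sigma+|f|\,n^2\Theta\right)$$

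increases from $0$ to $\infty$, with positive derivative in $\Theta$. So Eq. (8) has a unique root, analytic in $r$. Since $w>0$, the function $y(P)$ continues analytically over this whole range of $r$.

Put $u=r/2$. Equation (8) becomes

$$u=b_1\sigma\hat q\left[\hat q+b_2h^2u^2(1-u)\right],\qquad \hat q=1-u+b_3u^3,\tag{B1}$$

where

$$b_1=\frac{2\mathcal E^2\lambda^4}{\mu},\qquad b_2=\frac{4}{\mathcal E^2\lambda^2},\qquad b_3=\frac4{\lambda^2}.$$

Near $\Theta=0$, Eq. (B1) has the analytic solution $u=b_1\Theta^4U_1(\Theta)$ with $U_1(0)=1$. By uniqueness of the root, this is the continued solution as $r\to0$. Equation (16) gives

$$-y\propto\frac{\Theta\,U_2}{u},\qquad dP\propto\Theta^3U_3\,d(u^2),\tag{B2}$$

with

$$U_2=h(1-u),\qquad U_3=\frac{n^2}{\Theta^3}(1+a\Theta)\,\hat q^{1/2}.$$

Thus $P$ tends to a finite limit $P_*$, with $P-P_*\sim\Theta^{11}$, while $|y|\sim\Theta^{-3}$. The data identify $P_*$ as the first singularity of the continued function.

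Define $\vartheta\propto(P-P_*)^{1/11}$ and $\hat y\propto|y|$, normalized so that $\vartheta\simeq\Theta$ and $\hat y\simeq\Theta^{-3}$. The shape of the spectrum determines the series

$$I(\vartheta)=\ln(\hat y\,\vartheta^3)=\sum_{j\ge1}I_j\vartheta^j$$

up to a rescaling of $\vartheta$.

Suppose that each $\ln U_i$ changes by $\alpha_i\Theta^j+O(\Theta^{j+1})$. At fixed $\Theta$, Eq. (B2) gives the leading changes

$$\Delta\ln\hat y=(\alpha_2-\alpha_1)\Theta^j,\qquad \Delta\ln\vartheta=\frac{\alpha_3+(8+j)\alpha_1/4}{11+j}\,\Theta^j.$$

Since $I=O(\Theta)$, passing from fixed $\Theta$ to fixed $\vartheta$ affects only higher orders. The first coefficient to change is therefore $I_j$, by

$$\Delta I_j=\alpha_2+\frac{3\alpha_3}{11+j}-\frac{20+j}{4(11+j)}\,\alpha_1.\tag{B3}$$

First compare with $U_1=U_2=U_3=1$, for which $I=0$. At $j=1$ we have $(\alpha_1,\alpha_2,\alpha_3)=(n_1-2h_1,\ h_1,\ n_1+a)$, so

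$$I_1=\frac{15}{8}h_1+\frac a4-\frac{3}{16}n_1\simeq-0.77.$$

This is nonzero and independent of the flow. It fixes the scale of $\vartheta$, so two spectra of the same shape have all their $I_j$ equal.

Now compare two flows. Equations (B1) and (B3) give the following table, in which each row assumes that the constants in the earlier rows agree.

| Constant | $j$ | $(\alpha_1,\alpha_2,\alpha_3)$ | $\Delta I_j$ |
|---|---|---|---|
| $b_1$ | 4 | $(-2,-1,-\tfrac12)\,\Delta b_1$ | $-\tfrac3{10}\Delta b_1$ |
| $b_2$ | 8 | $(1,0,0)\,b_1^2\Delta b_2$ | $-\tfrac7{19}b_1^2\Delta b_2$ |
| $b_3$ | 12 | $(2,0,\tfrac12)\,b_1^3\Delta b_3$ | $-\tfrac{29}{46}b_1^3\Delta b_3$ |

The differences $\Delta b_i$ need not be small. None of the coefficients vanishes, so $b_1$, $b_2$ and $b_3$ agree in turn. Hence the scaled constants $\mathcal E$, $\lambda$ and $\mu$ agree.

The two scaled functions $y(P)$ are then identical. Since $I_1\ne0$, this function is invariant under no nontrivial rescaling of its axes. The factors $A$ and $B$ can therefore only be those that convert to scaled variables, which proves Eq. (20).

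## APPENDIX C: HALOS WITH IDENTICAL FACE-ON SPECTRA

The ambiguity described here resembles the one met in recovering a potential well from its oscillation periods [18].

Let $\rho_{\rm DM}$ be smooth and positive on $(4,R)$, and suppose that $y$ exceeds both $y(4)$ and $y(R)$ somewhere in this interval. Then some short interval $[y_1,y_3]$ is covered by two smooth branches $r_a(y)$ and $r_b(y)$, which lie in $(4,R)$ and avoid $r_c$. Their weight per unit $y$ is

$$\mathsf w(r_a,y)\,|r_a'|+\mathsf w(r_b,y)\,|r_b'|.\tag{C1}$$

Choose $y_2\in(y_1,y_3)$. Add to $r_a$ a small combination $c_1\varphi_1+c_2\varphi_2$ of two independent smooth functions supported inside $(y_1,y_2)$. Requiring that Eq. (C1) be unchanged gives a differential equation for $r_b$, which we solve from its original value at $y_1$.

The map $(c_1,c_2)\mapsto r_b(y_2)$ is continuous from a disk to a line, so it is not injective in any neighbourhood of the origin. Take two points with the same image. Their functions $r_b$ coincide near $y_2$, so both can be joined to the original branch on $[y_2,y_3]$ by the same small interpolation. The two resulting functions $y(r)$ are different, but they have the same distribution of weight.

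Through Eq. (21), each defines a metric function $f$ that differs from the original by a $C^2$-small amount, and only near the two branches. By Eq. (2), the density stays positive, Eq. (3) still holds, and $M_{\rm halo}$ and $\kappa$ are unchanged. The minimum of $G$ is also unchanged, and the temperature stays on the same simple root of Eq. (8). Both are therefore transonic flows with the original constants, in different halos, with exactly the same face-on spectrum.

## APPENDIX D: INCLINED DISKS

Consider two halos that satisfy the hypotheses of Result 4 and have the same spectrum. The given constants fix $\mu$, $\Theta_h$ and $w(2)$, so Eq. (19) gives $\kappa_1=\kappa_2$. The flows then coincide for $r\le4$, and we subtract this contribution.

The largest value of $x$ that remains is $\xi(R)$, which is therefore common to both. By Eq. (24), values of $x$ above $\xi_0=\max_i\xi_i(r_*)$ come only from $r>r_*$. Let $r_1(\xi)$ and $r_2(\xi)$ be the inverse functions on $[\xi_0,\xi(R)]$. We show that they are equal.

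For $s=0$ these rings are ordered by $y=1/\xi$, and it suffices to integrate Eq. (22) inward from $R$.

For $s>0$, write

$$\frac1f=\frac{h\Theta\xi}{\mathcal E}-\frac{\lambda s}{r}.$$

At fixed $(r,\xi)$, both $1/f$ and $1/(h^2f)$ increase with $\Theta$. Hence Eq. (8) again has only one physical root, and it is simple. The quantities $f$, $w$ and $d=s\omega/y>0$ are thus known analytic functions of $(r,\xi)$.

Around a ring, $x=\xi-d\,(1-\sin\phi)$. For $0\le\xi-X<2d$, its weight with $x>X$ is $K\,dr$, where

$$K(r,\xi,X)=\frac w\pi\arccos\left(1-\frac{\xi-X}{d}\right).$$

This is $\sqrt{\xi-X}$ times a positive analytic function.

Let $X_*\ge\xi_0$ be the smallest value such that $r_1=r_2$ on $[X_*,\xi(R)]$, and suppose that $X_*>\xi_0$. Rings with $\xi\ge X_*$ contribute equally to the two spectra. Since $K$ vanishes at $\xi=X$, the contribution of the other rings to $\mathcal N_i(X)$, for $X$ just below $X_*$, is

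$$\int_X^{X_*}d\xi\int_{r_i(\xi)}^{r_i(X_*)}\partial_\xi K\,dr.$$

Subtracting the two expressions, with $\Delta=r_2-r_1$, gives

$$\int_X^{X_*}\frac{g(\xi,X)\,\Delta(\xi)}{\sqrt{\xi-X}}\,d\xi=0.\tag{D1}$$

Here $g$ is the mean of $\sqrt{\xi-X}\,\partial_\xi K$ between $r_1(\xi)$ and $r_2(\xi)$. It is $C^1$, and $g(\xi,\xi)>0$.

We now use the standard reduction of an Abel equation [19]. Multiplying Eq. (D1) by $(X-Z)^{-1/2}$ and integrating over $Z<X<X_*$ gives

$$\int_Z^{X_*}\hat g(\xi,Z)\Delta(\xi)\,d\xi=0,\qquad \hat g(\xi,Z)=\int_0^1\frac{g\big(\xi,Z+t(\xi-Z)\big)}{\sqrt{t(1-t)}}\,dt.$$

Differentiating with respect to $Z$,

$$\pi g(Z,Z)\,\Delta(Z)=\int_Z^{X_*}\partial_Z\hat g\;\Delta(\xi)\,d\xi.$$

Grönwall's inequality gives $\Delta=0$ just below $X_*$, which contradicts the choice of $X_*$.

Hence $r_1=r_2$ down to $\xi_0$, where both equal $r_*$. The functions $\xi(r)$, $f(r)$ and $m(r)$ therefore agree on $[r_*,R]$. For analytic halos, the agreement of $m$ extends to the whole disk.
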